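\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{deftn}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}

\DeclareMathOperator{\Prec}{Prec}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\GL}{GL}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\OK}{\mathcal O_K}
\newcommand{\mm}{\mathfrak m}
\newcommand{\hull}[1]{\langle #1\rangle}

\title{Tracking $p$-adic precision beyond first order}
\author{Claude}
\date{Autonomous unpublished manuscript}

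\begin{document}
\maketitle

\begin{abstract}
We extend the precision lemma of Caruso, Roe and Vaccon to maps whose differential is not surjective and to lattices of arbitrary shape. For an analytic map on a closed polydisc, Taylor polynomials of one fixed degree give the optimal precision at every point and for every lattice. We identify the least degree that works for small lattices, give sharp bounds for algebraic maps, and find the optimal radius in the original lemma over algebraically closed fields.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Since the work of Caruso, Roe and Vaccon \cite{CRV14}, lattices and differentials have become standard tools for analyzing $p$-adic computations. They have been applied to
\begin{itemize}
\item products, determinants and factorizations of matrices \cite{CRV15};
\item differential equations, by Lairez and Vaccon \cite{LV};
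\item automatic precision tracking, in the package \texttt{ZpL} \cite{CRV18}.
\end{itemize}
These applications rely on the \emph{precision lemma} \cite[Lemma 3.4]{CRV14}. Let $f$ be a map between ultrametric Banach spaces, strictly differentiable at $v$, with $f'(v)$ surjective. The lemma attaches to each $\rho\in(0,1]$ a radius $\delta>0$ such that
\begin{equation}\label{eq:first}
f(v+H)=f(v)+f'(v)(H)
\end{equation}
for every lattice $H$ with $B^-(\rho r)\subset H\subset B(r)$ and $r<\delta$. For analytic $f$, an admissible $\delta$ is given in \cite[Proposition 3.12]{CRV14}.

There are thus three restrictions: the differential must be surjective, and the lattice must be both round and small. They remain in the later formulations known to us: \cite[Proposition 2.1]{CRV15}, \cite[Theorem 3.16]{Car} and \cite[Proposition 3.1]{CRV18}. Without surjectivity, \cite{CRV14} obtains upper bounds by projecting to quotients, or changes the target when the image is a manifold. In this paper we remove all three restrictions for analytic maps in finite dimension. The image of $v+H$ is then no longer a coset in general (Remark \ref{rem:notcoset}). What we determine is the smallest coset of a closed module containing it, that is, the best precision that can be claimed for the output.

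In Section \ref{sec:optimal} we define this optimal precision and prove an interpolation lemma. Section \ref{sec:main} contains the main results. Theorem \ref{th:round} is a precision lemma of any order $d$ in Banach spaces, whose case $d=1$ contains the original one. Our central result is Theorem \ref{th:main}: for a restricted power series $f:\OK^m\to K^q$, there is one integer $e$ such that the Taylor polynomial of degree $e$ gives the optimal precision on \emph{every} coset $v+H\subset\OK^m$. Theorem \ref{th:valence} shows that the least degree which works for all small lattices at a given point is a number of zeros along lines, the valence. Theorem \ref{th:first} returns to \eqref{eq:first} and gives a necessary and sufficient condition on $r$ and $\rho$. It yields the largest possible $\delta$ over algebraically closed fields.

Section \ref{sec:practice} turns to computations. For an algebraic map of degree $D$ over $\Qp$, degree $D$ suffices as soon as the lattice lies $\max(1,\val(D!))$ digits inside the domain of convergence, and this margin is sharp. We then describe the optimal precision by finitely many values of $f$, by a mean value formula, and by an equality of sets.

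Several of our tools have a history. Bounding all Taylor coefficients by the first few is known in complex analysis as Taylor domination. Its derivation from Noetherianity goes back to Bautin and was developed by Fran\c coise and Yomdin \cite{FY}; see the survey \cite{BY}. The $p$-adic form of that argument, which we use for modules, is due to Denef and van den Dries \cite[Lemma 1.4]{DD}. Over $\mathbb C$, Roytwarf and Yomdin \cite{RY} treated algebraic functions, and Brudnyi \cite{Bru} used valency along lines to prove Remez type inequalities. Salehi Golsefidy \cite[Appendix A]{SG} showed that a controlled number of sums and differences of values of a nondegenerate $p$-adic analytic map cover a large ball. Theorem \ref{th:Qp}(iii) determines such a sumset exactly, uniformly in the lattice.

\section{Optimal precision}\label{sec:optimal}

\subsection{Problems at first order}

The following examples, all at the origin and with $N\ge1$, show what a general statement must account for.

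\subsubsection*{A non-surjective differential.}
Let $p$ be odd, $f(x)=(x,x+x^2)$ and $H=p^N\Zp$. The module $f'(0)(H)$ does not contain $f(H)$. Working coordinate by coordinate gives the bound $p^N\Zp^2$. This wastes $N$ digits, since $f(H)$ generates the lattice with basis $(p^N,p^N)$, $(0,p^{2N})$.

\subsubsection*{A thin lattice.}
Let $f(x,y)=x+y^2$ and $H=p^{3N}\Zp\times p^N\Zp$. The differential is surjective and predicts $O(p^{3N})$, while the correct precision is $O(p^{2N})$.

\subsubsection*{A small residue field.}
Let $f(x)=(x,x^p)$ and $H=p^N\Zp$. Then $f(H)$ lies in the lattice of pairs $(p^Na,p^{pN}b)$ with $a\equiv b\pmod p$, which does not contain $f'(0)(H)$. So the homogeneous parts of $f$ cannot be treated separately.

\subsection{Precision modules}

Let $K$ be a field, complete for a nontrivial ultrametric absolute value. We denote its ring of integers by $\OK$ and the maximal ideal by $\mm$, and we fix a nonzero $\varpi\in\mm$. The letters $E$ and $F$ stand for ultrametric $K$-Banach spaces, and $B_E(r)$, $B_E^-(r)$ for the closed and open balls of radius $r$ about $0$. By a \emph{lattice} we mean an $\OK$-submodule that is open and bounded. Open submodules are closed. We write $\hull S$ for the smallest closed $\OK$-submodule containing a set $S$.

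A \emph{homogeneous polynomial} of degree $n$ is a map $f_n(x)=L_n(x,\dots,x)$ with $L_n:E^n\to F$ continuous and $n$-linear. A map $f$ is \emph{locally analytic} at $v$ if $f(v+x)=f(v)+\sum_{n\ge1}f_n(x)$ for small $x$, where $\|L_n\|$ grows at most exponentially. We set $P_d=f_1+\dots+f_d$ for $d\geq 1$.

More generally, we say that $f$ has the \emph{strict expansion} $P_d=f_1+\dots+f_d$ at $v$ if the remainder $R(x)=f(v+x)-f(v)-P_d(x)$ satisfies, for every $\varepsilon>0$ and all small enough $r$,
\begin{equation}\label{eq:strict}
\|R(x)-R(y)\|\le\varepsilon r^{d-1}\|x-y\|\qquad(x,y\in B_E(r)).
\end{equation}
For $d=1$ this is the notion of differentiability used in \cite{CRV14}. Locally analytic maps have strict expansions of all orders.

\begin{deftn}
Suppose that $f$ is defined on $v+H$. Its \emph{precision module} there is
\[
\Prec(f,v,H)=\hull{f(v+H)-f(v)}.
\]
The lattice $H$ is \emph{$d$-determined} for $f$ at $v$ if $\Prec(f,v,H)=\hull{P_d(H)}$.
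\end{deftn}

On the input $v+O(H)$, the answer $f(v)+O(H')$ is correct exactly when $H'$ contains $\Prec(f,v,H)$. Following \cite{CRV14}, we call $H$ a \emph{first order lattice} if \eqref{eq:first} holds. Such a lattice is $1$-determined.

\subsection{Values and coefficients}

\begin{lem}\label{lem:dual}
A finitely generated $\OK$-submodule $N\subset F$ is closed. A vector $y$ belongs to $N$ if and only if $|\ell(y)|\le\sup_N|\ell|$ for every linear form $\ell$ on $F$, continuous or not.
\end{lem}

\begin{proof}
Since $\OK$ is a valuation ring, $N$ is free. A basis of $N$ is a basis of the finite dimensional space $KN$, which is closed and has the product topology. Hence $N$ is closed. For the second claim, extend this basis to an algebraic basis of $F$ and use the coordinate forms.
\end{proof}

For each $d\ge0$, choose distinct points $t_0,\dots,t_d\in\OK$ and a nonzero $c_d\in\OK$ divisible by all the products $\prod_{j\ne i}(t_i-t_j)$. If the residue field is infinite, we take points with distinct residues and $c_d=1$. If $K=\Qp$, we take $t_i=i$ and $c_d=d!$.

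\begin{lem}\label{lem:interp}
Let $g(t)=\sum_{n\ge0}a_nt^n$ with $a_n\in F$ and $a_n\to0$.
\begin{enumerate}[(i)]
\item Put $N=\OK a_0+\dots+\OK a_d$. If $a_n\in\mm N$ for all $n>d$, then $c_dN\subset\hull{g(\OK)}\subset N$.
\item If the residue field is infinite, every $a_n$ lies in $\hull{g(\OK)}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The second inclusion holds because $N$ is closed. Let $\ell$ be a linear form that is nonzero on $N$; it is continuous on $KN$. The series $\ell\circ g$ has Gauss norm $\sup_N|\ell|$, and its coefficients of index $>d$ are strictly smaller. By the Weierstrass preparation theorem \cite[\S5.2.2]{BGR}, it is the product of a polynomial $A$ of degree at most $d$, with the same Gauss norm, and a series of constant absolute value $1$ on $\OK$. Lagrange interpolation of $A$ gives
\[
|c_d|\sup\nolimits_N|\ell|\le\max_i|A(t_i)|=\max_i|\ell(g(t_i))|.
\]
Lemma \ref{lem:dual} now shows that $c_dN\subset\sum_i\OK\, g(t_i)$.

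(ii) Apply (i) to the truncation of $g$ in degree $d\ge n$. We get $a_n\in\hull{g(\OK)}+B_F(\sup_{j>d}\|a_j\|)$, and we let $d$ tend to infinity.
\end{proof}

\section{Lattices and Taylor polynomials}\label{sec:main}

Whenever the base point is fixed, we translate so that $v=0$ and $f(v)=0$. A locally analytic map is identified with the sum of its series wherever this converges.

\subsection{Images of round lattices}

We first drop surjectivity alone. This requires neither analyticity nor finite dimension.

\begin{theo}\label{th:round}
Suppose that $f$ has a strict expansion $P_d$ at $v$ and that $f_1(E),\dots,f_d(E)$ together span the vector space $F$. Put $Q=P_d-f_1$. For each $\rho\in(0,1]$ there is $\delta>0$ with the following property. If $0<r<\delta$ and $H$ is a lattice with $B_E^-(\rho r)\subset H\subset B_E(r)$, then $H$ is $d$-determined and
\begin{equation}\label{eq:round}
f(v+H)+\hull{Q(H)}=f(v)+f_1(H)+\hull{Q(H)}.
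\end{equation}
\end{theo}

For $d=1$ the hypothesis is surjectivity, $Q$ vanishes, and \eqref{eq:round} is \eqref{eq:first}.

\begin{proof}
Let $B=B_E(1)$ and $G=f_1(B)+\hull{f_2(B)\cup\dots\cup f_d(B)}$. This module is bounded and $F=\bigcup_j\varpi^{-j}G$. By Baire's theorem its closure $\overline G$ is open, so $\overline G\subset G+\varpi\overline G$. Iterating, we write any element of $\overline G$ as $\sum_j\varpi^jg_j$ with $g_j\in G$. Such a sum lies in $G$, because $B$ and the second summand of $G$ are complete. Thus $G$ contains a ball $B_F(\alpha)$ with $\alpha>0$.

Let $r\le1$ and let $H$ be as in the statement. Set $M=\hull{P_d(H)}$ and $M'=f_1(H)+\hull{Q(H)}$. Choose $\mu\in K$ with $|\varpi|\rho r\le|\mu|<\rho r$, so that $\mu B\subset H$. Lemma \ref{lem:interp}(i), applied to $P_d(t\mu x)$ and $Q(t\mu x)$ for $x\in B$, gives $c_d\mu^dG\subset M\cap M'$. Hence
\[
B_F(\beta r^d)\subset M\cap M',\qquad\text{where }\beta=\alpha|c_d|(|\varpi|\rho)^d.
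\]
Take $\delta\le1$ such that \eqref{eq:strict} holds with $\varepsilon=|\varpi|\beta$ for $r<\delta$. For such $r$ we obtain
\begin{equation}\label{eq:contract}
R(x+\varpi^jh)-R(x)\in\varpi^{j+1}(M\cap M')\qquad(x,h\in H,\ j\ge0).
\end{equation}

In particular $R(H)\subset\varpi M$. So $\hull{f(H)}\subset M$, and $M$ is contained in the open module $\hull{f(H)}+\varpi M$. By iteration $M\subset\hull{f(H)}+\varpi^jM$ for all $j$. As $M$ is bounded, $M=\hull{f(H)}$.

Likewise $f(H)\subset M'$, which is one inclusion in \eqref{eq:round}. For the other we use the iteration of \cite{CRV14}. Given $y\in M'$, we construct $x_j\in H$ and $z_j\in\hull{Q(H)}$ with
\[
y-f_1(x_j)-R(x_j)-z_j\in\varpi^jM',
\]
starting from $x_0=z_0=0$. Write the left side as $\varpi^j(f_1(h)+z)$ with $h\in H$ and $z\in\hull{Q(H)}$, and set $x_{j+1}=x_j+\varpi^jh$, $z_{j+1}=z_j+\varpi^jz$. The new error is $R(x_j)-R(x_{j+1})$, which lies in $\varpi^{j+1}M'$ by \eqref{eq:contract}. The limits satisfy $y=f(x_\infty)+z_\infty-Q(x_\infty)$, as required.
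\end{proof}

If $f$ is locally analytic and $\dim F<\infty$, we may replace $F$ by the span of all the $f_n(E)$. The hypothesis of the theorem then holds for some $d$. The least such $d$ is optimal, since $f(H)$ spans this space for every lattice $H$ on which $f$ converges.

\begin{rem}\label{rem:notcoset}
Passing from the image to the module it generates is unavoidable. Let $K$ have a uniformizer $\pi$, let $\dim F<\infty$, and let $f$ be locally analytic with $\ell\circ f_1=0$ for some linear form $\ell\ne0$. If $\ell\circ f=0$, no image of $f$ is a lattice. Otherwise let $n\ge2$ be minimal with $\ell\circ f_n\ne0$, and scale $\ell$ so that $\ell(f_n(x))=1$ for some $x$. Put $H=\OK x+B_E(\varepsilon)$ with $\varepsilon$ small. For all small $\lambda\ne0$, the set $\lambda^{-n}\ell(f(\lambda H))$ agrees modulo $\pi^2$ with the set of $n$-th powers in $\OK$. It contains a unit and no element of valuation $1$. Hence $f(\lambda H)$, which contains $0$, is not a coset of a module.
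\end{rem}

\subsection{Arbitrary lattices under analytic functions}

For the rest of the paper $f$ is locally analytic, unless stated otherwise. A lattice is the union of the segments $\OK x$ that it contains. We obtain statements independent of its shape by working on one segment at a time. Put
\[
N_d(x)=\OK f_1(x)+\dots+\OK f_d(x).
\]

\begin{deftn}
The map $f$ has \emph{valence at most $d$} on a lattice $H$ if $f_n(x)\in N_d(x)$ for all $x\in H$ and all $n>d$.
\end{deftn}

This is a condition on the Taylor series at the chosen base point. By homogeneity it implies, for $\lambda\in\OK$,
\begin{equation}\label{eq:scale}
f_n(x)\in\lambda^{n-d}N_d(x)\qquad(x\in\lambda H,\ n>d).
\end{equation}
In particular $f$ converges on $\lambda H$ when $\lambda\in\mm$. Lemma \ref{lem:dual} and Newton polygons explain the name: the condition says that each nonzero series $\sum_n\ell(f_n(x))t^n$ converges on the open unit disc and has at most $d$ zeros there, counted with multiplicity in an algebraic closure of $K$.

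\begin{lem}\label{lem:crit}
Let $d\le e$ and let $H$ be a lattice on which $f$ converges. Suppose that, for all $x\in H$,
\[
f_n(x)\in\mm N_d(x)\ \text{ for }n>d,\qquad f_n(x)\in c_dN_d(x)\ \text{ for }n>e.
\]
Then $H$ is $e$-determined.
\end{lem}

\begin{proof}
Fix $x\in H$. Lemma \ref{lem:interp}(i) applies to both $f(tx)$ and $P_e(tx)$, so $\hull{f(\OK x)}$ and $\hull{P_e(\OK x)}$ both contain $c_dN_d(x)$. The two functions are congruent modulo this closed module. Therefore $\hull{f(\OK x)}=\hull{P_e(\OK x)}$, and we let $x$ run over $H$.
\end{proof}

Recall that a power series is \emph{restricted} if its coefficients tend to $0$.

\begin{theo}\label{th:main}
Let $f:\OK^m\to K^q$ be given by restricted power series. There is an integer $e$ such that, for every $v\in\OK^m$ and every lattice $H\subset\OK^m$,
\[
\Prec(f,v,H)=\hull{P_e(H)},
\]
where $P_e$ is the Taylor polynomial of degree $e$ of $x\mapsto f(v+x)-f(v)$. Moreover, the valence of $f$ on $\OK^m$ is bounded independently of the base point $v$.
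\end{theo}

\begin{proof}
Let $\mathcal A=K\langle V_1,\dots,V_m,X_1,\dots,X_m\rangle$ be the Tate algebra, with its Gauss norm. Write
\[
f(V+X)-f(V)=\sum_{n\ge1}F_n(V,X),
\]
where $F_n\in\mathcal A^q$ is homogeneous of degree $n$ in $X$. Only coefficients of $f$ of degree at least $n$ contribute to $F_n$, so $\|F_n\|\to0$.

The ring $\mathcal A$ is Noetherian, and every submodule of $\mathcal A^q$ is closed \cite[\S\S5.2.6, 5.2.7]{BGR}. So the submodule $\mathcal M$ generated by all the $F_n$ is a Banach space, and it is generated by $F_1,\dots,F_b$ for some $b\ge 1$. The open mapping theorem, applied to $\mathcal A^b\to\mathcal M$, provides a constant $C$ and expressions
\[
F_n=\sum_{i=1}^bA_{n,i}F_i,\qquad A_{n,i}\in\mathcal A,\quad\|A_{n,i}\|\le C\|F_n\|.
\]
Choose $d\ge b$ with $C\|F_n\|<1$ for $n>d$, and then $e\ge d$ with $C\|F_n\|\le|c_d|$ for $n>e$. We have $|A_{n,i}(v,x)|\le\|A_{n,i}\|$ for all $v,x\in\OK^m$. Hence at every $v$ the valence is at most $d$, and every lattice $H\subset\OK^m$ satisfies the hypotheses of Lemma \ref{lem:crit}.
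\end{proof}

After an affine change of coordinates, the theorem applies near any point to any locally analytic map between finite dimensional spaces.

\begin{rem}\label{rem:necessary}
The remaining hypotheses are needed, even for small lattices at a single point. Suppose that all lattices contained in $H$ are $d$-determined, and let $x\in H$. Since $P_d$ is Lipschitz on bounded sets, it maps $\OK x+B_E(\varepsilon)$ into $N_d(x)+B_F(C\varepsilon)$ for some $C$ and all small $\varepsilon$. Letting $\varepsilon\to0$ gives
\begin{equation}\label{eq:segment}
\hull{f(\OK x)}\subset N_d(x)\qquad(x\in H).
\end{equation}
For every $d$, this fails at arbitrarily small $x$ in each of the following cases.
\begin{itemize}
\item The source is the space of null sequences, and $f(x)=\sum_{n\ge1}\varpi^nx_n^n$. Take $x$ on the $(d+1)$-th axis.
\item The target is the space of null sequences, and $f(x)=(\varpi^nx^n)_{n\ge1}$ for $x\in\OK$.
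\item The map is $f(x_1,x_2)=x_1+p^{\val(x_2)^2}$ on $\Zp^2$, where $p^\infty=0$. It is not analytic at $0$, but it has the strict expansion $P_d=x_1$ for every $d$. Take $x$ on the second axis.
\end{itemize}
\end{rem}

\subsection{The least degree}

\begin{theo}\label{th:valence}
Let $f$ be locally analytic at $0$, between Banach spaces $E$ and $F$.
\begin{enumerate}[(i)]
\item Suppose that $f$ has valence at most $d$ on $H$. If $e\ge d$ and $\lambda\in\mm\setminus\{0\}$ satisfy $|\lambda|^{e+1-d}\le|c_d|$, then every lattice contained in $\lambda H$ is $e$-determined.
\item Suppose that the residue field is infinite and that $f$ converges on $H$. All lattices contained in $H$ are $d$-determined if and only if $f$ has valence at most $d$ on $H$.
\item Suppose that $E$ and $F$ are finite dimensional, with $K$ arbitrary. All sufficiently small lattices are $d$-determined if and only if $f$ has valence at most $d$ on some lattice.
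\end{enumerate}
\end{theo}

\begin{proof}
Part (i) follows from \eqref{eq:scale} and Lemma \ref{lem:crit}.

(ii) If the valence is at most $d$, Lemma \ref{lem:interp}(ii) shows that $\hull{f(\OK x)}=N_d(x)=\hull{P_d(\OK x)}$ for all $x\in H$. The converse follows from the same lemma and \eqref{eq:segment}.

(iii) Sufficiency is (i) with $e=d$. Conversely, take $H$ so small that \eqref{eq:segment} holds. By Theorem \ref{th:main} we may shrink $H$ so that $f$ has valence at most some $D$ on $\varpi^{-1}H$. Then \eqref{eq:scale} and Lemma \ref{lem:interp}(i) give, for all $n$ and all $x\in H$,
\[
c_Df_n(x)\in c_DN_D(x)\subset\hull{f(\OK x)}\subset N_d(x).
\]
For $n>d$ we deduce $f_n(c_Dx)\in c_D^{n-1}N_d(x)\subset N_d(c_Dx)$. So $f$ has valence at most $d$ on $c_DH$.
\end{proof}

\begin{ex}\label{ex:sharp}
For $K=\Qp$ and $\lambda=p^s$ with $s\ge1$, the condition in (i) reads $s(e+1-d)\ge\val(d!)$. It is best possible for every $p$, $s$ and $e\ge d$. Indeed, let
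\[
f(t)=\frac{A(t)}{1-p^st},\qquad A(t)=t(t-1)\cdots(t-d+1).
\]
For $n\ge d$ the coefficient of $t^n$ is $p^{sn}A(p^{-s})$, of valuation $s(n-d)$. So $f$ has valence at most $d$ on $H=p^{-s}\Zp$. We have $f(\Zp)\subset d!\,\Zp$, while $f(1)-P_e(1)$ has valuation $s(e+1-d)$. If this is less than $\val(d!)$, then $p^sH=\Zp$ is not $e$-determined.
\end{ex}

\subsection{The optimal radius at first order}

Assume now that $f_1$ is surjective. We give $F$ the quotient norm $\|y\|=\inf\{\|x\|:f_1(x)=y\}$, which is equivalent to the original one. Then $f_1(B_E^-(\sigma))=B_F^-(\sigma)$ for all $\sigma>0$. For $n\ge2$, let $\gamma_n$ and $\kappa_n$ be the least nonnegative constants such that, for all $x,y\in E$,
\begin{align*}
\|f_n(x)-f_n(y)\|&\le\gamma_n\max(\|x\|,\|y\|)^{n-1}\|x-y\|,\\
\dist\big(f_n(x),Kf_1(x)\big)&\le\kappa_n\|x\|^n.
\end{align*}
The number $\gamma=\sup_{n\ge2}\gamma_n^{1/(n-1)}$ is finite. It is a variant of Smale's invariant, whose ultrametric theory is developed in \cite{ST}. We agree that $1/0=\infty$.

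\begin{theo}\label{th:first}
Let $0<r<1/\gamma$ and $\rho\in(0,1]$. The following are equivalent:
\begin{enumerate}[(a)]
\item every lattice $H$ with $B_E^-(\rho r)\subset H\subset B_E(r)$ is a first order lattice;
\item $\dist\big(f(x),Kf_1(x)\big)<\rho r$ for every $x\in B_E(r)$.
\end{enumerate}
\end{theo}

\begin{proof}
Put $\sigma=\rho r$. Applying (a) to $\OK x+B_E^-(\sigma)$ gives (b).

Assume (b) and fix $\gamma r<\varepsilon<\theta<1$. On $B_E(r)$ the series converges, and $f-f_1$ and each $f_n$ with $n\ge2$ are $\varepsilon$-Lipschitz. We first note that
\begin{equation}\label{eq:balls}
f(a+B_E^-(\sigma))=f(a)+B_F^-(\sigma)\qquad(a\in B_E(r)).
\end{equation}
One inclusion holds because $f$ is $1$-Lipschitz. Conversely, any $w\in B_F^-(\sigma)$ equals $f_1(h)$ for some $h$ with $\|h\|<\sigma$ and $\varepsilon\|h\|\le\theta\|w\|$. Then $\|f(a+h)-f(a)-w\|\le\theta\|w\|$, and iterating produces a preimage of $f(a)+w$.

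A lattice as in (a) is a union of lattices $\OK x+B_E^-(\sigma)$. By \eqref{eq:balls}, it is enough to prove that for $x\in B_E(r)$ and $u=f_1(x)$, the sets $f(\OK x)$ and $\OK u$ agree modulo $B_F^-(\sigma)$. All congruences below are modulo this ball.

Choose $y$ with $f_1(y)=u$ and $\varepsilon\|y\|\le\theta\|u\|$. Replacing $y$ by $x$ if $\|y\|>\|x\|$, we may assume $y\in B_E(r)$. The vector $z=x-y$ lies in $\ker f_1$, so (b) gives $f(tz)\equiv0$ for $t\in\OK$. Thus $f(tx)\equiv g(t)$, where
\[
g(t)=f(tx)-f(tz)=tu+\sum_{n\ge2}\big(f_n(x)-f_n(z)\big)t^n.
\]
The coefficients in the sum have norm at most $\varepsilon\|y\|\le\theta\|u\|$. Hence, for $s,t\in\OK$,
\begin{equation}\label{eq:g}
\|g(t)\|\le\|u\|,\qquad\|g(t+s)-g(t)-su\|\le\theta\|su\|.
\end{equation}

Let $c,t\in\OK$ and $w=cu-g(t)$. Then $\|w\|\le\|u\|$, and $w\in Ku+B_F^-(\sigma)$ by (b). So either $w\equiv0$, or $w\equiv su$ with $\|su\|=\|w\|$ and therefore $s\in\OK$. Taking $c=0$ shows that $g(t)$ is congruent to an element of $\OK u$. For arbitrary $c$, if $w\not\equiv0$, then by \eqref{eq:g} the vector $cu-g(t+s)$ has norm less than $\sigma$ or at most $\theta\|w\|$. After finitely many such steps we reach $t\in\OK$ with $g(t)\equiv cu$.
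\end{proof}

\begin{cor}\label{cor:radius}
The conclusion of the precision lemma holds with
\[
\delta(\rho)=\min\Big(\frac1\gamma,\ \inf_{n\ge2}\Big(\frac\rho{\kappa_n}\Big)^{1/(n-1)}\Big).
\]
If $K$ is algebraically closed, this value is optimal: assertion (a) fails for every $r>\delta(\rho)$ such that $f$ converges on $B_E(r)$.
\end{cor}

\begin{proof}
If $r<\delta(\rho)$ and $x\in B_E(r)$, then $\dist(f(x),Kf_1(x))\le\sup_n\kappa_nr^n\le\rho r^2/\delta(\rho)<\rho r$. So Theorem \ref{th:first} applies.

Now let $K$ be algebraically closed, so that its residue field is infinite and its value group is dense. Suppose that (a) holds for some $r$. For $x\in B_E(r)$, the set $f(\OK x)$ lies in the lattice $\OK f_1(x)+B_F^-(\rho r)\subset B_F(r)$. By Lemma \ref{lem:interp}(ii), so does each $f_n(x)$. Homogeneity and density give
\[
\kappa_n\le\rho r^{1-n}\qquad\text{and}\qquad\|f_n(x)\|\le r^{1-n}\|x\|^n\quad(x\in E).
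\]
Let $x\ne y$, put $\tau=\max(\|x\|,\|y\|)$, and take $\mu\in\OK$ with $|\mu|\ge\|y-x\|/\tau$. The polynomial $t\mapsto f_n(x+t(y-x)/\mu)$ is bounded by $r^{1-n}\tau^n$ on $\OK$, hence so are its coefficients. Comparing its values at $\mu$ and $0$ gives $\|f_n(y)-f_n(x)\|\le|\mu|r^{1-n}\tau^n$. Taking the infimum over $\mu$ yields $\gamma_n\le r^{1-n}$. Altogether $r\le\delta(\rho)$.
\end{proof}

The radius in \cite[Proposition 3.12]{CRV14} compares the full norm of each $f_n$ with $\rho$, so it tends to $0$ with $\rho$ whenever $f$ is not affine. Here only the part of $f_n(x)$ transverse to $f_1(x)$ is compared with $\rho$. Over $\Qp$, Theorem \ref{th:first} is still an exact criterion for $r<1/\gamma$; we make no claim for larger $r$.

\begin{ex}
Let $\alpha$ be a simple root of a monic polynomial $A$. For $h$ of smaller degree, let $\alpha+f(h)$ be the nearby root of $A+h$. Then $f_1(h)=-h(\alpha)/A'(\alpha)$. If $f_1(h)\ne0$, the line $Kf_1(h)$ is the whole target. If $f_1(h)=0$, then $f(th)=0$ for small $t$. So all $\kappa_n$ vanish, and every lattice inside $B_E(r)$ with $r<1/\gamma$ is a first order lattice, however thin it is.
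\end{ex}

\section{Higher order precision in practice}\label{sec:practice}

In this section $m=\dim E$ and $q=\dim F$ are finite.

\subsection{Algebraic maps}

The proof of Theorem \ref{th:main} gives no explicit degree. For algebraic maps we can provide one. We say that $f$ is \emph{algebraic of degree at most $D$} if, for each linear form $\ell$ on $F$, there is a nonzero polynomial $\Psi(x,y)$ on $E\times K$, of total degree at most $D$ in $x$, such that $\Psi(x,\ell(f(x)))=0$ near the base point. This property is invariant under translations. It holds for rational maps whose numerators and common denominator have degree at most $D$.

\begin{prop}\label{prop:alg}
Let $f$ be algebraic of degree at most $D$. Let $H$ be a lattice such that $\|f_n(x)\|\theta^n\to0$ for all $x\in H$ and $\theta\in(0,1)$. Then $f$ has valence at most $D$ on $H$.
\end{prop}

\begin{proof}
Fix $x\in H$ and $\ell$ such that $\varphi(t)=\sum_n\ell(f_n(x))t^n$ is nonzero. Choose $z\in E$ with $\Psi(z,y)\ne0$ in $K[y]$, and write $\Psi(tx+uz,y)=u^j\Psi_1(t,u,y)$ with $\Psi_1(t,0,y)\ne0$. In the domain $K[[t,u]]$ we have $\Psi_1(t,u,\ell(f(tx+uz)))=0$. Setting $u=0$ and cancelling a power of $\varphi$ gives a relation
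\[
B_0(t)+B_1(t)\varphi+\dots+B_k(t)\varphi^k=0,
\]
where the $B_i$ are polynomials of degree at most $D$ and $B_0\ne0$.

Thus $\varphi$ divides $B_0$ in the ring of series $\sum a_nt^n$ with $|a_n|\theta^n\to0$. In this ring, the largest index at which $|a_n|\theta^n$ is maximal is additive under products. For $\varphi$ this index is therefore at most $D$. Letting $\theta\to1$, we find $|\ell(f_n(x))|\le\max_{i\le D}|\ell(f_i(x))|$ for all $n$. Lemma \ref{lem:dual} concludes the proof.
\end{proof}

\begin{cor}\label{cor:alg}
Suppose moreover that $K=\Qp$, and let $s\ge1$ and $e\ge D$. If
\[
s(e+1-D)\ge\val(D!),
\]
then every lattice contained in $p^sH$ is $e$-determined. Whenever the inequality fails, there is a rational function of degree at most $D$ for which the conclusion fails.
\end{cor}

\begin{proof}
Combine Proposition \ref{prop:alg}, Theorem \ref{th:valence}(i) and Example \ref{ex:sharp}.
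\end{proof}

\begin{ex}
A program that inverts a matrix and keeps its input computes $A\mapsto(A,A^{-1})$, whose differential is nowhere surjective. On $k\times k$ matrices this map is rational of degree at most $k+1$. Its Taylor coefficients at any $A\in\GL_k(\Zp)$ are integral. So for $p>k+1$, every lattice contained in $pM_k(\Zp)$ is $(k+1)$-determined at $A$.

No smaller degree works. At the identity, $f_1(x)=(x,-x)$ and $f_n(x)=(0,(-x)^n)$ for $n\ge2$. If $x$ has $k$ distinct nonzero eigenvalues, then $f_1(x),\dots,f_{k+1}(x)$ are linearly independent, and Theorem \ref{th:valence}(iii) applies.
\end{ex}

\subsection{Values, differentials and sums}

Over $\Qp$, the precision module can be recovered without expanding $f$.

\begin{theo}\label{th:Qp}
Let $K=\Qp$ and suppose that, at the base point $v$, the map $f$ has valence at most $d$ on $H_0$. Let $H\subset p^{2d}H_0$ be any lattice and put $M=\Prec(f,v,H)$.
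\begin{enumerate}[(i)]
\item If $h_1,\dots,h_m$ is a basis of $H$, then $M$ is generated by the vectors $f(v+\sum_ji_jh_j)-f(v)$ with $i\in\N^m$ and $i_1+\dots+i_m\le d$.
\item We have
\[
d!\,(d-1)!\,M\ \subset\sum_{w\in v+H}f'(w)(H)\ \subset\ \frac1{d!}\,M.
\]
In particular, $M=\sum_{w\in v+H}f'(w)(H)$ if $p>d$.
\item The module $M$ is exactly the set of sums of $(2^d-1)q$ differences $f(w)-f(w')$ with $w,w'\in v+H$.
\end{enumerate}
\end{theo}

\begin{proof}
We translate as before. For $x\in H$ put $M_x=\hull{P_d(\Zp x)}$. Recall that $\val(n!)\le n-1$ for $n\ge1$. By Theorem \ref{th:valence}(i), $M=\hull{P_d(H)}=\sum_xM_x$. By Lemma \ref{lem:interp}(i), $d!\,N_d(x)\subset M_x\subset N_d(x)$. Together with \eqref{eq:scale}, this gives
\begin{equation}\label{eq:tail}
f_n(x)\in p^{2d(n-d)-d+1}M_x\subset p^{2n-d-1}M_x\subset p^{d+1}M_x\qquad(x\in H,\ n>d).
\end{equation}

(i) Identify $H$ with $\Zp^m$ using the basis. Newton's formula writes a polynomial map of degree at most $n$ as $\sum_{|i|\le n}b_i\prod_j\binom{t_j}{i_j}$. Here each $b_i$ is an integer combination of values at points of $\N^m$ with coordinate sum at most $n$. So the values of $P_d$ at the stated points generate $M$. They are congruent modulo $pM$ to those of $f$, and Nakayama's lemma applies.

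(ii) Let $\mathcal D$ be the middle module. By Newton's formula, a polynomial map of degree at most $n$ with values in a module $M'$ has its coefficients in $M'/n!$. So $P_d$ has coefficients in $M/d!$, and by \eqref{eq:tail} $f_n$ has coefficients in $p^{n-d}M$ for $n>d$. Hence $f$ is a restricted series on $H$ with coefficients in $M/d!$, and $\mathcal D\subset M/d!$. In particular $\mathcal D$ is finitely generated, hence closed.

For $x\in H$, the series $f'(tx)(x)=\sum_nnf_n(x)t^{n-1}$ takes values in $\mathcal D$ on $\Zp$. Its first $d$ coefficients generate a module $N'\supset d!\,M_x$, and the others lie in $pN'$ by \eqref{eq:tail}. Lemma \ref{lem:interp}(i) gives $(d-1)!\,N'\subset\mathcal D$, which proves the first inclusion.

(iii) All the differences lie in $M$. Since $M/pM$ has dimension at most $q$, Nakayama's lemma shows that $M$ is a sum of at most $q$ modules $M_x$. It remains to write each element of $M_x$ as a sum of $2^d-1$ differences of values of $g(t)=f(tx)$. We use finite differences, as in the classical treatment of Waring's problem with signs.

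Write $P_d(tx)=\sum_{j=1}^d\binom tjb_j$, so that the $b_j$ generate $M_x$. By \eqref{eq:tail},
\[
g(t)=\sum_{j=1}^d\Big(\binom tj+\eta_j(t)\Big)b_j,
\]
where the $\eta_j$ are restricted series with coefficients in $p^{d+1}\Zp$. Let $\Delta g(t)=g(t+1)-g(t)$. For $u\in\Zp^d$, the vector
\[
S(u)=\sum_{k=1}^d\big(\Delta^{k-1}g(u_k)-\Delta^{k-1}g(0)\big)
\]
is a sum of $\sum_k2^{k-1}=2^d-1$ differences of values of $g$. It equals $\sum_j(\Phi_j(u)+\Theta_j(u))b_j$, where
\[
\Phi_j(u)=u_j+\sum_{k<j}\binom{u_k}{j-k+1}
\]
and $\Theta:\Zp^d\to\Zp^d$ is $p^{-d-1}$-Lipschitz. The map $\Phi$ is triangular, hence a bijection of $\Zp^d$. Since $\binom ti$ is $p^{i-1}$-Lipschitz, induction on $j$ gives $|u_j-u'_j|\le p^{j-1}\|\Phi(u)-\Phi(u')\|$. So for each $y\in\Zp^d$, the map $u\mapsto\Phi^{-1}(y-\Theta(u))$ is a contraction of $\Zp^d$. At its fixed point, $S(u)=\sum_jy_jb_j$.
\end{proof}

\begin{rem}
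The equality in (ii) fails for $d=p$ and $f(x)=x^p$ at the origin. For $p=2$ and $q=1$, the number of terms in (iii) is optimal up to a factor $2$. Indeed, the polynomial $f(t)=\sum_{j=1}^d(-2)^{j-1}\binom tj$ has valence at most $d$ on every lattice, and $M=\Z_2$ for $H=\Z_2$. It is congruent to $(1-(-1)^t)/2$ modulo $2^d$. Its differences are therefore $0$ or $\pm1$ modulo $2^d$, and at least $2^{d-1}$ of them are needed to represent $2^{d-1}$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BY} D.~Batenkov and Y.~Yomdin, \emph{Taylor domination, difference equations, and Bautin ideals}, arXiv:1411.7629.

\bibitem{BGR} S.~Bosch, U.~G\"untzer and R.~Remmert, \emph{Non-Archimedean analysis}, Grundlehren Math. Wiss. 261, Springer, 1984.

\bibitem{Bru} A.~Brudnyi, \emph{On local behavior of analytic functions}, J. Funct. Anal. 169 (1999); arXiv:math/9908105.

\bibitem{Car} X.~Caruso, \emph{Computations with $p$-adic numbers}, arXiv:1701.06794.

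\bibitem{CRV14} X.~Caruso, D.~Roe and T.~Vaccon, \emph{Tracking $p$-adic precision}, LMS J. Comput. Math. 17A (2014). Numbering refers to arXiv:1402.7142v1.

\bibitem{CRV15} X.~Caruso, D.~Roe and T.~Vaccon, \emph{$p$-adic stability in linear algebra}, ISSAC 2015; arXiv:1506.05644.

\bibitem{CRV18} X.~Caruso, D.~Roe and T.~Vaccon, \emph{ZpL: a $p$-adic precision package}, ISSAC 2018; arXiv:1802.08532.

\bibitem{DD} J.~Denef and L.~van den Dries, \emph{$p$-adic and real subanalytic sets}, Ann. of Math. 128 (1988), 79--138.

\bibitem{FY} J.-P.~Fran\c coise and Y.~Yomdin, \emph{Bernstein inequalities and applications to analytic geometry and differential equations}, J. Funct. Anal. 146 (1997), 185--205.

\bibitem{LV} P.~Lairez and T.~Vaccon, \emph{On $p$-adic differential equations with separation of variables}, ISSAC 2016; arXiv:1602.00244.

\bibitem{RY} N.~Roytwarf and Y.~Yomdin, \emph{Bernstein classes}, Ann. Inst. Fourier 47 (1997), 825--858.

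\bibitem{SG} A.~Salehi Golsefidy, \emph{Super-approximation, II: the $p$-adic and bounded power of square-free integers cases}, arXiv:1602.00409.

\bibitem{ST} J.~G.~Suchen and J.~Tonelli-Cueto, \emph{Ultrametric Smale's $\alpha$-theory}, arXiv:2206.08392.

\end{thebibliography}

\end{document}
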